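\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sps}{\sum\prod\sum}

\title{On approximating polynomials by depth-$3$ circuits,\\
without sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar proved that every homogeneous complex polynomial of degree $d$ lies in
the border of depth-$3$ circuits of top fan-in $d+1$, and later improved the
top fan-in to $2$. Both proofs write the polynomial as a sum of powers of
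linear forms and then factor using roots of unity.

We give a short, self-contained proof that needs neither step. It rests on one
substitution, a multiplicative version of the doubling trick from the
Prouhet--Tarry--Escott problem, whose analysis uses only the first two terms of
a geometric series. The proof gives top fan-in $2$ and a smaller formal degree
than the original theorem. It works unchanged over every field of
characteristic zero or at least $d$.
\end{abstract}

\section{Introduction}

A depth-$3$, or $\sps$, circuit in the variables $\vx=(x_1,\ldots,x_n)$
expresses a polynomial as a sum of products of affine forms. Its \emph{top
fan-in} is the number of products, and its \emph{formal degree} is the largest
degree of any one of them. For exact computation, a large formal degree cannot
make up for a small top fan-in: already $\sum_{i=1}^n x_iy_i$ needs $\Omega(n)$
products (see \cite{SW01} and the discussion in \cite{Kum18}).

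Kumar~\cite{Kum18} discovered that this obstruction disappears once the circuit
only has to approximate its target. The proofs of this fact that we know all
pass through a \emph{Waring decomposition}, that is, an expression of the target
as a sum of powers of linear forms. Since neither the hypothesis nor the
conclusion mentions such powers, one may ask the following.

\begin{question}\label{q:direct}
Can the approximating circuit be built directly from the monomials of the
polynomial, with no Waring decomposition and no factoring over $\Comp$?
\end{question}

We show that it can, and that the proof becomes simpler as a result. We first
recall the theorem and its earlier proofs.

\subsection{Approximative or Border Complexity}

A circuit $C$ with constants in $\F(\eps)$ \emph{approximates} $P\in\F[\vx]$ if
it computes $P+\eps Q$ for some $Q\in\F[\eps,\vx]$. The polynomials approximated
by a class of circuits form the \emph{border} of that class. The main theorem of
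\cite{Kum18} is as follows; we leave aside the trivial case of constants.

\begin{theorem}[Kumar]\label{thm:kumar}
For every homogeneous $P\in\Comp[\vx]$ of degree $d\geq1$, some $\sps$ circuit
over $\Comp(\eps)$ of top fan-in at most $d+1$ and formal degree at most
$d\cdot2^d\cdot\binom{n+d-1}{d-1}$ computes $P+\eps Q$, where
$Q\in\Comp[\eps,\vx]$ contains only monomials of degree greater than $d$
in~$\vx$.
\end{theorem}

\paragraph*{The original proof.}
The argument in \cite{Kum18} starts from a theorem of Shpilka~\cite{Shp02},
itself proved through Waring decompositions, that $P$ is an elementary symmetric
polynomial evaluated at linear forms. Hence $P$ is a homogeneous component of a
product of affine forms, and interpolation at $d+1$ points removes the
components of lower degree.

\paragraph*{The simplest earlier proof.}
The journal version \cite{Kum20} avoids the interpolation and reaches top fan-in
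$2$. This is the simplest earlier proof we know, and it is the one found in
\cite[Section 2]{DGIJL22} and in the survey \cite[Section 4.4]{DL25}. Written
out in full, it has four steps.
\begin{enumerate}
\item Prove a polarization identity, such as Fischer's~\cite{Fis94}, which writes
a monomial as a linear combination of $d$-th powers of linear forms. This also
bounds the number $r$ of powers needed for $P$.
\item Take $d$-th roots of the coefficients, to get $-P=\sum_{i=1}^r\ell_i^d$.
\item Factor $1-\eps^d\ell_i^d=\prod_{j=1}^d(1-\eps\omega^j\ell_i)$, where
$\omega$ is a primitive $d$-th root of unity.
\item Multiply, to get $\prod_{i=1}^r(1-\eps^d\ell_i^d)=1+\eps^dP+O(\eps^{d+1})$.
\end{enumerate}

\subsection{Results}

We prove the following strengthening of Theorem~\ref{thm:kumar}.

\begin{theorem}[Approximation by two products]\label{thm:main}
Let $d\geq1$, let $\F$ be a field of characteristic zero or at least $d$, and
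put $m=2^{d-1}\binom{n+d-2}{d-1}$. For every homogeneous $P\in\F[\vx]$ of degree
$d$, there are linear forms $a_1,\ldots,a_m,b_1,\ldots,b_m\in\F[\vx]$ such that
\[
\eps^{-d}\prod_{i=1}^m(1+\eps a_i)\;-\;\eps^{-d}\prod_{i=1}^m(1+\eps b_i)
\;=\;P+\eps Q\,,
\]
where $Q\in\F[\eps,\vx]$ contains only monomials of degree greater than $d$
in~$\vx$.
\end{theorem}

The left side is a $\sps$ circuit of top fan-in $2\leq d+1$ and formal degree at
most $m\leq d\cdot2^d\cdot\binom{n+d-1}{d-1}$. Taking $\F=\Comp$ therefore gives
Theorem~\ref{thm:kumar} in full.

The idea is to study the \emph{quotient} of the two products. Suppose that it
equals $R(\eps)=1+\eps^kM+O(\eps^{k+1})$. For a linear form $z$, the function
$R\bigl(\eps/(1-\eps z)\bigr)/R(\eps)$ is again a quotient of two such products,
and it equals $1+\eps^{k+1}kzM+O(\eps^{k+2})$. So a monomial can be built one
variable at a time. This observation replaces Steps 1, 2 and 3 above. We keep
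Step 4, which is due to Shpilka and Kumar~\cite{Shp02,Kum20}.

Those three steps are absent, and are not merely hidden in the new argument.
The proof works over $\Q$ and $\R$, where Steps 2 and 3 fail. It also works in
characteristic $p=d$, where Step 1 is false because the $p$-th powers of linear
forms span only $x_1^p,\ldots,x_n^p$. Some assumption on the characteristic is
needed, as Orzel~\cite{Orz25} has shown that in every positive characteristic
there are polynomials outside the border of top fan-in $2$. The construction of
\cite{Kum20} retains two advantages over $\Comp$, neither of which is part of
Theorem~\ref{thm:kumar}: its second product is a constant, and its formal degree
$dr$ is smaller than $m$ when a short Waring decomposition is supplied.

The substitution comes from a classical device in the Prouhet--Tarry--Escott
problem (see \cite{Wri59,BI94}). If two multisets $A$ and $B$ of equal size have
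the same power sums up to degree $k-1$, then $A\cup(B+z)$ and $B\cup(A+z)$ have
the same power sums up to degree $k$. The reformulation of that problem in terms
of two products is also classical (see \cite{CMSV23}). Our contribution is to
apply the doubling directly to the quotient, with linear forms as shifts, and to
read Kumar's theorem off the first surviving coefficient. The proof in
Section~\ref{sec:proofs} uses none of the results cited above.

\section{Preliminaries}

\begin{itemize}
\item The degree $d$ and the field $\F$ are as in Theorem~\ref{thm:main}, so
$1,\ldots,d-1$ are invertible in $\F$.
\item Linear forms are homogeneous, have coefficients in $\F$, and may be zero.
\item We compute with formal power series in $\eps$ over $\F[\vx]$, and
$O(\eps^k)$ stands for a multiple of $\eps^k$ in this ring. A series
$1+O(\eps)$ is invertible, and any series $O(\eps)$ may be substituted
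for~$\eps$.
\item A \emph{ratio of length $m$} is a series
\[
R(\eps)=\prod_{i=1}^m\frac{1+\eps a_i}{1+\eps b_i}
\]
in which the $a_i$ and $b_i$ are linear forms. The product or quotient of two
ratios is a ratio, and the lengths add.
\end{itemize}

\section{Proofs and technical details}\label{sec:proofs}

\begin{lemma}[Doubling]\label{lem:doubling}
For $1\leq k\leq d$ and any linear forms $y_1,\ldots,y_k$, there is a ratio of
length $2^{k-1}$ equal to $1+\eps^k\,y_1\cdots y_k+O(\eps^{k+1})$.
\end{lemma}

\begin{proof}
For $k=1$, take $(1+\eps y_1)/1$. To pass from $k<d$ to $k+1$, let
$R(\eps)=1+\sum_{j\geq k}R_j\eps^j$ be a ratio of length $2^{k-1}$ with
$R_k=y_1\cdots y_k$. Put $z=y_{k+1}/k$ and $\delta=\eps/(1-\eps z)$. Since
\[
\frac{1+\delta a}{1+\delta b}=\frac{1+\eps(a-z)}{1+\eps(b-z)}\,,
\]
the series $R(\delta)/R(\eps)$ is a ratio of length $2^k$. Since
$\delta^j=\eps^j+jz\,\eps^{j+1}+O(\eps^{j+2})$,
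\[
R(\delta)-R(\eps)=\sum_{j\geq k}R_j\,(\delta^j-\eps^j)
=\eps^{k+1}\,kzR_k+O(\eps^{k+2})\,.
\]
Dividing by $R(\eps)=1+O(\eps)$ gives
$R(\delta)/R(\eps)=1+\eps^{k+1}\,y_1\cdots y_{k+1}+O(\eps^{k+2})$.
\end{proof}

\paragraph{From monomials to arbitrary polynomials.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P=\sum_u u\,\ell_u$, where $u$ ranges over the $\binom{n+d-2}{d-1}$
monomials of degree $d-1$ and each $\ell_u$ is a linear form. Apply
Lemma~\ref{lem:doubling} to each product $u\,\ell_u$ and multiply the resulting
ratios. We obtain $A=\prod_{i=1}^m(1+\eps a_i)$ and
$B=\prod_{i=1}^m(1+\eps b_i)$ with
\[
\frac AB=\prod_u\bigl(1+\eps^d\,u\,\ell_u+O(\eps^{d+1})\bigr)
=1+\eps^dP+O(\eps^{d+1})\,.
\]
As $B=1+O(\eps)$, this gives $A-B=\eps^dP+O(\eps^{d+1})$. Finally, $A-B$ is a
polynomial whose coefficient of $\eps^j$ is homogeneous of degree $j$ in $\vx$.
Hence $\eps^{-d}(A-B)=P+\eps Q$ with $Q$ as claimed.
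\end{proof}

\paragraph{The construction, unrolled.}
The proof is complete, and we add two illustrations. For the inner product, one
doubling for each term yields
\[
\prod_{i=1}^n\bigl(1+\eps(x_i-y_i)\bigr)-\prod_{i=1}^n(1+\eps x_i)(1-\eps y_i)
=\eps^2\sum_{i=1}^nx_iy_i+O(\eps^3)\,.
\]
In general, with $z_1=y_1$ and $z_j=-y_j/(j-1)$ for $j\geq2$, the ratio built in
Lemma~\ref{lem:doubling} is
\[
\prod_{S\subseteq\{1,\ldots,k\}}
\Bigl(1+\eps\sum_{j\in S}z_j\Bigr)^{(-1)^{k-|S|}}\,.
\]
This split of the subset sums by parity is well known. It appears in the
polarization identity and in solutions of the Prouhet--Tarry--Escott problem
(see \cite[Section 2]{CMY26}), and the case $k=3$ goes back to Euler and
Goldbach (see \cite{CMSV23}). The induction spares us from expanding any power
of these sums.

\section{Open problems}

The proof suggests two questions.
\begin{itemize}
\item Is there an equally elementary construction over $\Q$ in which the factor
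$2^{d-1}$ is replaced by a polynomial in $d$? Already for $n=1$, this would give
Prouhet--Tarry--Escott solutions of polynomial size whose power sums first
differ in degree $d$.
\item In characteristic $p$, the doubling step fails when passing from degree
$p$ to degree $p+1$. Which polynomials of degree greater than $p$ still lie in
the border of top fan-in $2$? By \cite{Orz25}, not all of them do.
\end{itemize}

\end{document}
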